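\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
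\numberwithin{equation}{section}

\begin{document}

\title[Highest weight modules of locally affine Lie algebras]
{An elementary approach to unitary highest weight modules of locally affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17B65, Secondary 17B10, 17B67}

\begin{abstract}
Let $\lambda$ be an integral weight of a locally affine Lie algebra which is
non-zero on the center of the core. Neeb proved that the associated simple
module $L(\lambda)$ is integrable, determined its weights and its isomorphism
class, and showed that it is unitary in the complex case.

We give a short proof of these results which assumes only the
Poincar\'e--Birkhoff--Witt Theorem and the finite-dimensional representation
theory of $\fsl_2$. A Euclidean algorithm on roots takes the place of the
structure theory of affine Kac--Moody algebras. The affine case is proved
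along with the general one.
\end{abstract}

\maketitle

\section*{Introduction}

A dominant integral weight $\lambda$ of a symmetrizable Kac--Moody algebra
defines a simple highest weight module $L(\lambda)$, which is integrable and has
the weight set
\[ \cP_\lambda=\conv(\cW\lambda)\cap(\lambda+\cQ). \]
Here $\cW$ is the Weyl group and $\cQ$ the root lattice. If the ground field is
$\C$ and $\lambda$ is real, this module is unitary. This is due to Garland for
loop algebras (\cite{Ga78}) and to Kac and Peterson in general
(\cite{KP84}; cf.\ \cite[Ch.~11]{Ka90}).

Locally affine Lie algebras are analogs of affine Kac--Moody algebras whose rank
may be infinite. They come without a preferred system of simple roots, and
Neeb defines $L(\lambda)$ by inducing from a parabolic subalgebra which depends
only on $\lambda$. His main result (\cite[Thms.~4.10, 4.11]{Ne10}) concerns
integral weights which are non-zero on the center of the core. It asserts that
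$L(\lambda)$ is integrable, that the above formula for $\cP_\lambda$ holds, that
the isomorphism classes of these modules correspond to the orbits $\cW\lambda$,
and that $L(\lambda)$ is unitary for a unitary real form whenever $\lambda$ is
real. The purpose of this note is a short proof of all four assertions in the
same generality (Theorems~\ref{thm:main} and~\ref{thm:unitary}).

The proof in \cite{Ne10}, the only one we know of, is a reduction to
Kac--Moody theory. It takes bases of affine root systems from \cite{ABGP97} and
uses the Gabber--Kac Theorem (\cite{GK81}) to identify the subalgebras they
generate. The weight is then moved into the dominant chamber of each of these
subalgebras, and the simplicity of integrable highest weight modules
(\cite[Cor.~10.4]{Ka90}) exhibits $L(\lambda)$ as a direct limit. Finally,
integrability, the weight formula and unitarity are quoted for the affine case
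from \cite{Ka90} and \cite{MP95}. We use none of these results.

Two observations make this possible. First, a Euclidean algorithm turns any
finite set of integrable roots into a simple system for which $\lambda$ is
already dominant, and it needs no knowledge of the subalgebra generated by the
corresponding root vectors. Second, the modules belonging to different simple
systems never have to be compared. One can treat $L(\lambda)$ one vector at a
time and show, before anything else is known, that all weights lie in
$\conv(\cW\lambda)$. Integrability is then immediate for all roots at once.

Section~\ref{sec:1} contains the definitions and the facts on $\fsl_2$ that we
need. In Section~\ref{sec:2} we construct the simple systems
(Proposition~\ref{prop:euclid}). The idea of reducing pairs of roots comes from
the theory of reflection subgroups of Coxeter groups (\cite{De89},
\cite{Dy90}); for finite root systems it appears as a Nielsen reduction in
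\cite{Kan05}. The closest result on Lie algebras is due to Habib, Kus and
Venkatesh (\cite{HKV23}), who show that the root generated subalgebras of a
symmetrizable Kac--Moody algebra correspond to $\pi$-systems; see \cite{RV17}
for the affine case. There the ambient Kac--Moody algebra is given, whereas we
start from the axioms.

Section~\ref{sec:3} contains the proofs of the two theorems. The inductions over
root strings used there are adapted from the classical ones
(\cite[\S\S 10.1, 11.2, 11.3]{Ka90}), and positivity is obtained by the Casimir
argument of Kac and Peterson (\cite{KP84}, \cite[\S 11.7]{Ka90}). We claim no
novelty for these arguments. They need only the relations provided by
Section~\ref{sec:2}, and we give them in full.

The ground field $\K$ is any field of characteristic zero, except in the last
subsection, where $\K=\C$.

\section{Locally affine Lie algebras}\label{sec:1}

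Our terminology is that of \cite{Ne10}.

\begin{definition}
(a) A {\it split quadratic Lie algebra} $(\g,\h,\kappa)$ consists of a Lie
algebra $\g$, a non-degenerate invariant symmetric bilinear form $\kappa$, and an
abelian subalgebra $\h$ for which there is a root decomposition
$\g=\h\oplus\bigoplus_{\alpha\in\Delta}\g_\alpha$ with
$\Delta\subseteq\h^*\setminus\{0\}$.
By invariance, $\kappa$ pairs $\h$ with $\h$ and $\g_\alpha$ with $\g_{-\alpha}$
non-degenerately, and all other pairs of these spaces are orthogonal.
Invariance also shows that each root has the form
$\alpha=\kappa(\alpha^\sharp,\cdot)$ for a unique $\alpha^\sharp\in\h$, and that
\begin{equation}\label{eq:bracket}
[x,y]=\kappa(x,y)\,\alpha^\sharp\quad\text{for}\quad x\in\g_\alpha,\ y\in\g_{-\alpha}.
\end{equation}
We extend $\sharp$ linearly and put $(\mu,\beta):=\mu(\beta^\sharp)$ for
$\mu\in\h^*$ and $\beta\in\Span_\K\Delta$. This pairing is symmetric on
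$\Span_\K\Delta$.

(b) A root $\alpha$ is {\it integrable} if there are $e_\alpha\in\g_\alpha$ and
$f_\alpha\in\g_{-\alpha}$ such that $\alpha([e_\alpha,f_\alpha])\neq0$ and
$\ad e_\alpha$, $\ad f_\alpha$ are locally nilpotent. Then
$(\alpha,\alpha)\ne0$, and we scale these vectors so that
\[ [e_\alpha,f_\alpha]=\check\alpha:=2\alpha^\sharp/(\alpha,\alpha). \]
The elements $e_\alpha,\check\alpha,f_\alpha$ span a subalgebra
$\g(\alpha)\cong\fsl_2(\K)$. Let $\Delta_i$ be the set of integrable roots. For
$S\subseteq\Delta_i$, the subalgebra generated by all $\g(\alpha)$,
$\alpha\in S$, is denoted $\g(S)$, and $\g_c:=\g(\Delta_i)$ is the {\it core}.
The set $S$ is {\it connected} if it is not the union of two non-empty mutually
orthogonal subsets.

(c) We put $\cQ:=\Span_\Z\Delta_i$ and $V:=\Span_\Q\Delta_i$. The
{\it Weyl group} $\cW$ is generated by the reflections
$r_\alpha\mu:=\mu-\mu(\check\alpha)\alpha$ of $\h^*$, $\alpha\in\Delta_i$. A weight
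$\lambda\in\h^*$ is {\it integral} if $\lambda(\check\alpha)\in\Z$ for all
$\alpha\in\Delta_i$.
\end{definition}

\begin{remark}\label{rem:sl2}
Let $\alpha\in\Delta_i$, and let $X$ be a module of $\h+\g(\alpha)$ which is the sum
of its $\h$-weight spaces $X_\mu$. We write $\cP(X)$ for its set of weights.
Suppose that $e_\alpha$ and $f_\alpha$ are locally nilpotent on $X$, as they are
for $X=\g$. Then each string $\bigoplus_{k\in\Z}X_{\mu+k\alpha}$ is a direct sum
of finite-dimensional simple $\g(\alpha)$-modules. For $\mu\in\cP(X)$ this has the
following consequences.
\begin{itemize}
\item[(S1)] $\mu(\check\alpha)\in\Z$ and $r_\alpha\mu\in\cP(X)$.
\item[(S2)] If $\mu(\check\alpha)>0$, then $f_\alpha$ is injective on $X_\mu$, so that
$\mu-\alpha\in\cP(X)$.
\item[(S3)] If $X_\mu$ and $X_{\mu+k\alpha}$ are both one-dimensional, then they
generate the same $\g(\alpha)$-submodule.
\end{itemize}
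For (S3), note that the larger of two simple summands of a string has all the
weights of the smaller one, so that a single summand contains both spaces.

By \eqref{eq:bracket} and (S2), the functional $\kappa(\cdot,f_\alpha)$ is
injective on $\g_\alpha$. Hence $\dim\g_{\pm\alpha}=1$ and
$\g(\alpha)=\g(-\alpha)$.
\end{remark}

\begin{definition}\label{def:la}
A split quadratic Lie algebra is {\it locally affine} if it satisfies:
\begin{itemize}
\item[(LA1)] $\g=\h+\g_c$.
\item[(LA2)] $\Delta_i$ is connected and contains each root $\alpha$ with
$(\alpha,\alpha)\neq0$.
\item[(LA3)] The form $(\cdot,\cdot)$ is rational valued and positive semidefinite on $V$.
\item[(LA4)] Its radical $V^0=\{\beta\in V:(\beta,\beta)=0\}$ meets $\cQ$ in a
non-trivial cyclic group $\Z\delta$. In particular, $V^0=\Q\delta$.
\end{itemize}
\end{definition}

These conditions are part of the definition of the coral locally affine Lie
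algebras for which the theorems of \cite[Sect.~4]{Ne10} are proved
(\cite[Def.~3.1]{Ne10}, with $\kappa$ normalized as in
\cite[Rem.~1.4(b)]{Ne10}).

From now on $\g$ is locally affine. By (LA1), the core contains all root spaces,
so that $\Delta\subseteq\cQ$. For an integral weight $\lambda$ we have
$(\lambda,\alpha)=\frac12\lambda(\check\alpha)(\alpha,\alpha)\in\Q$ for
$\alpha\in\Delta_i$, and hence $(\lambda,V)\subseteq\Q$.

\begin{lemma}\label{lem:center}
The center $\z(\g_c)$ of the core lies in $\K\delta^\sharp$. Therefore each
$\lambda\in\h^*$ with $\lambda(\z(\g_c))\neq\{0\}$ satisfies
\begin{equation}\label{eq:trans}
(\lambda,\beta)\neq0\quad\text{for}\quad 0\neq\beta\in V^0.
\end{equation}
\end{lemma}

\begin{proof}
The center is $\h$-invariant, and by \eqref{eq:bracket} it contains no non-zero
root vector. So it lies in $\h\cap\g_c$, which is spanned by $\Delta^\sharp$,
again by \eqref{eq:bracket}. Write a central element as
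$z=\sum_jt_j\beta_j^\sharp$ with $\beta_j\in V$ and with $t_j\in\K$ linearly
independent over $\Q$. For every root $\alpha$ we have
$0=\alpha(z)=\sum_jt_j(\alpha,\beta_j)$, so that all the rational numbers
$(\alpha,\beta_j)$ vanish. Thus $\beta_j\in V^0=\Q\delta$ for each~$j$.
\end{proof}

\section{Simple systems adapted to a weight}\label{sec:2}

In this section $\lambda$ is an integral weight satisfying \eqref{eq:trans}. We
show that finitely many elements of the enveloping algebra $\cU(\g)$ can always be
expressed in terms of $\h$ and a finite set of Chevalley generators.

\begin{definition}
An {\it adapted simple system} is a finite subset $\Pi\subseteq\Delta_i$ which is
linearly independent over $\Q$ and satisfies
\[ (\lambda,\alpha)\geq0\quad\text{and}\quad\alpha-\beta\notin\Delta
\quad\text{for}\quad\alpha,\beta\in\Pi. \]
We then put $\g_\Pi:=\h+\g(\Pi)$ and
$\hgt\big(\sum_{\alpha\in\Pi}k_\alpha\alpha\big):=\sum_{\alpha\in\Pi}k_\alpha$.
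We write $\Z\Pi$ and $\N_0\Pi$ for the group and the monoid generated by $\Pi$.
\end{definition}

\begin{lemma}\label{lem:order}
Let $F\subseteq\Delta_i$ be finite. Then $\Gamma:=\Span_\Z F$ carries a translation
invariant total order such that $\eta>0$ implies $(\lambda,\eta)\geq0$, and such
that only finitely many integrable roots lie between any two elements of $\Gamma$.
\end{lemma}

\begin{proof}
Write $F=\{\beta_1,\dots,\beta_m\}$ and consider the homomorphism
\[ \iota\colon\Gamma\to\Q^{m+1},\qquad
\iota(\eta):=\big((\lambda,\eta),\eta(\check\beta_1),\dots,\eta(\check\beta_m)\big). \]
If $\iota(\eta)=0$, then $(\eta,\eta)=0$ and $(\lambda,\eta)=0$, so that $\eta=0$ by
\eqref{eq:trans}. We may thus order $\Gamma$ by pulling back the lexicographic order.

For $\alpha\in\Delta_i$, the integers $\alpha(\check\beta_j)$ and
$\beta_j(\check\alpha)$ are either both zero or of the same sign, and their product is
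at most $4$ by the Cauchy--Schwarz inequality. Hence
$|\alpha(\check\beta_j)|\leq4$. So $\iota$ maps the integrable roots between two
given elements injectively onto a bounded subset of $\iota(\Gamma)$. This subset is
finite, because a finitely generated subgroup of $\Q^{m+1}$ is discrete.
\end{proof}

\begin{prop}\label{prop:euclid}
Every finite subset of $\cU(\g)$ is contained in $\cU(\g_\Pi)$ for some adapted
simple system $\Pi$.
\end{prop}

\begin{proof}
By (LA1), the given set lies in $\cU(\h+\g(F))$ for a finite non-empty subset
$F\subseteq\Delta_i$. By (LA2), we may enlarge $F$ to a finite connected set. Order
$\Gamma=\Span_\Z F$ as in Lemma~\ref{lem:order} and consider the finite set
\[ S:=\{\alpha\in\Delta_i\cap\Gamma:0<\alpha\leq\max(F\cup-F)\}. \]
Then $\g(F)\subseteq\g(S)$, and $(\lambda,\alpha)\ge0$ for $\alpha\in S$. Among all
subsets $\Pi\subseteq S$ with $\g(F)\subseteq\g(\Pi)$, choose one for which
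$\sum_{\alpha\in\Pi}\alpha$ is minimal. We claim that $\Pi$ is an adapted simple system.

{\it Differences are not roots.} Since $\Delta=-\Delta$, it suffices to exclude
$\alpha-\beta\in\Delta$ for elements $\alpha>\beta$ of $\Pi$. Assume that this
happens. If $\alpha-\beta$ is integrable, put $\gamma:=\alpha-\beta$. Otherwise
$\alpha-\beta\in V^0$ by (LA2), so that $\alpha(\check\beta)=2$, and we put
$\gamma:=r_\beta\alpha=\alpha-2\beta$. This is a root by (S1), and it is integrable
because $(\gamma,\gamma)=(\alpha,\alpha)$. In both cases
\[ \gamma\in\Delta_i\cap(\alpha+\Z\beta)\quad\text{and}\quad-\alpha<\gamma<\alpha. \]
By (S3), the $\g(\beta)$-module generated by $\g_{\pm\gamma}$ contains
$\g_{\pm\alpha}$, so that $\g(\alpha)\subseteq\g(\{\beta,\gamma\})$. Replacing
$\alpha$ by the positive one of $\pm\gamma$ therefore gives a competitor of $\Pi$
with a smaller sum, a contradiction.

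In view of (S2), it follows that $(\alpha,\beta)\leq0$ for $\alpha\neq\beta$ in
$\Pi$. If $(\alpha,\beta)=0$, then $\alpha+\beta=r_\beta(\alpha-\beta)$ is not in
$\Delta\cup\{0\}$ either, so that $\g(\alpha)$ and $\g(\beta)$ commute.

{\it Linear independence.} The elements of $\Pi$ are positive, so a non-trivial
integral relation among them has coefficients of both signs. We write it as
\[ \eta:=\sum_{\alpha\in I}a_\alpha\alpha=\sum_{\beta\in J}b_\beta\beta \]
with disjoint non-empty sets $I,J\subseteq\Pi$ and positive coefficients. Pairing
the two sums gives $(\eta,\eta)\leq0$, and hence $\eta\in V^0$. For
$\beta\in I':=\Pi\setminus I$ we get
$0=(\eta,\beta)=\sum_{\alpha\in I}a_\alpha(\alpha,\beta)$, and no term is positive.
Thus $I$ is orthogonal to $I'$, and $\g(\Pi)=\g(I)+\g(I')$ because the two
summands commute. Each root in $F$ therefore lies in $\Span_\Z I$ or in $\Span_\Z I'$.
As $F$ is connected, one of these two groups contains all of $F$, hence all of
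$\Pi\subseteq\Gamma$. Then the roots in one of the non-empty sets $I$, $I'$ are
orthogonal to themselves, which is impossible.
\end{proof}

\begin{remark}\label{rem:triang}
For an adapted simple system $\Pi$, let $\n$ be the subalgebra generated by the
$e_\alpha$ and $\n^-$ the subalgebra generated by the $f_\alpha$, $\alpha\in\Pi$.
We have $[e_\alpha,f_\beta]=0$ for $\alpha\neq\beta$ in $\Pi$. Induction on the
length of brackets therefore yields
\begin{equation}\label{eq:triang}
[f_\alpha,\n]\subseteq\h+\n\quad\text{and}\quad[e_\alpha,\n^-]\subseteq\h+\n^-
\quad\text{for}\quad\alpha\in\Pi,
\end{equation}
and hence $\g_\Pi=\n^-\oplus\h\oplus\n$. Since $\Pi$ is finite, the root spaces of
$\n$ of any fixed height span a finite-dimensional space.
\end{remark}

\section{Highest weight modules}\label{sec:3}

We first recall the modules introduced in \cite[Sect.~4]{Ne10}.

\begin{definition}\label{def:module}
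For an integral weight $\lambda$ we put
\[ \g^\pm:=\sum_{\pm(\lambda,\alpha)>0}\g_\alpha,\qquad
\g^0:=\h+\sum_{(\lambda,\alpha)=0}\g_\alpha,\qquad \p_\lambda:=\g^0+\g^+. \]
Extended by zero on the root spaces, $\lambda$ is a character of $\p_\lambda$, by
\eqref{eq:bracket}. By the Poincar\'e--Birkhoff--Witt Theorem, the induced module
$\cU(\g)\otimes_{\cU(\p_\lambda)}\K_\lambda$ is free of rank one over $\cU(\g^-)$. So
its $\lambda$-weight space is one-dimensional, and it has a unique simple quotient
$L(\lambda)$. Up to isomorphism, this is the only simple $\g$-module containing a
vector $v\neq0$ with $xv=\lambda(x)v$ for all $x\in\p_\lambda$. Its weight set
$\cP_\lambda$ lies in $\lambda+\cQ$, and
\begin{equation}\label{eq:top}
L(\lambda)_\lambda=\K v,\qquad
(\lambda,\lambda-\mu)>0\quad\text{for}\quad\mu\in\cP_\lambda\setminus\{\lambda\}.
\end{equation}
A weight module of $\g$ is {\it integrable} if $e_\alpha$ and $f_\alpha$ are locally
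nilpotent on it for every $\alpha\in\Delta_i$.
\end{definition}

For the rest of the paper we fix an integral weight $\lambda$ with
$\lambda(\z(\g_c))\neq\{0\}$, so that \eqref{eq:trans} holds. Convex hulls are
formed in the rational affine space $\lambda+V$.

\begin{remark}\label{rem:N}
(a) For an adapted simple system $\Pi$ we put
$N_\Pi:=\cU(\g_\Pi)v\subseteq L(\lambda)$. Since $e_\alpha v=0$ for $\alpha\in\Pi$,
Remark~\ref{rem:triang} gives $N_\Pi=\cU(\n^-)v$. Hence
$\cP(N_\Pi)\subseteq\lambda-\N_0\Pi$ and
\begin{equation}\label{eq:gen}
(N_\Pi)_\mu=\sum_{\alpha\in\Pi}f_\alpha(N_\Pi)_{\mu+\alpha}\quad\text{for}\quad\mu\neq\lambda.
\end{equation}
The same holds for every quotient of $N_\Pi$. We call $\hgt(\lambda-\mu)$ the
{\it depth} of $\mu$.

(b) On $\lambda+V$ we consider the function
$q(\lambda+\beta):=2(\lambda,\beta)+(\beta,\beta)$. It satisfies
\begin{equation}\label{eq:q}
q(\mu+\beta)=q(\mu)+2(\mu,\beta)+(\beta,\beta)\quad\text{for}\quad\mu\in\lambda+V,\ \beta\in V.
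\end{equation}
It is convex by (LA3), and it is $\cW$-invariant, as one sees by taking
$\beta=-\mu(\check\alpha)\alpha$ in \eqref{eq:q}. Therefore $q=0$ on $\cW\lambda$ and
$q\leq0$ on $\conv(\cW\lambda)$. We also note that $(\mu,\beta)=(\lambda,\beta)$ for
$\mu\in\lambda+V$ and $\beta\in V^0$.
\end{remark}

\subsection*{Weights and integrability}

\begin{prop}\label{prop:upper}
We have $\cP_\lambda\subseteq\conv(\cW\lambda)$. In particular, $q\leq0$ on $\cP_\lambda$.
\end{prop}

\begin{proof}
Let $x\in L(\lambda)$ be a non-zero weight vector. By simplicity, $x=av$ and $v=bx$
for some $a,b\in\cU(\g)$. Proposition~\ref{prop:euclid} provides an adapted simple
system $\Pi$ with $a,b\in\cU(\g_\Pi)$. No proper $\g_\Pi$-submodule of $N_\Pi$ has
the weight $\lambda$, so $N_\Pi$ has a simple quotient $M$, in which the image
$\bar v$ of $v$ is non-zero. The vector $x$ lies in $N_\Pi$, and its image in $M$ is
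non-zero because $bx=v$. It thus suffices to show that
$\cP(M)\subseteq\conv(\cW\lambda)$.

Let $\alpha\in\Pi$ and $n:=\lambda(\check\alpha)\in\N_0$. The vector
$y:=f_\alpha^{n+1}\bar v$ is annihilated by $e_\alpha$, in view of the formula
$e_\alpha f_\alpha^k\bar v=k(n-k+1)f_\alpha^{k-1}\bar v$. It is also annihilated by
the other $e_\beta$, $\beta\in\Pi$, which commute with $f_\alpha$. So it generates the
submodule $\cU(\n^-)y$, which does not have the weight $\lambda$, and hence $y=0$.
Since $\ad f_\alpha$ is locally nilpotent, the vectors annihilated by a power of
$f_\alpha$ form a submodule. Thus $f_\alpha$ is locally nilpotent on $M$, and so is
$e_\alpha$, which lowers the depth. By (S1), $\cP(M)$ is invariant under $r_\alpha$.

We now argue by induction on the depth of $\mu\in\cP(M)$, the case $\mu=\lambda$
being trivial. If $\mu\neq\lambda$, then $\mu+\alpha\in\cP(M)$ for some
$\alpha\in\Pi$ by \eqref{eq:gen}. Let $k\geq1$ be maximal with
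$\nu:=\mu+k\alpha\in\cP(M)$. From $r_\alpha\mu\in\cP(M)$ we get
$-\mu(\check\alpha)\leq k$, that is, $k\leq\nu(\check\alpha)$. So $\mu=\nu-k\alpha$
lies on the segment from $\nu$ to $r_\alpha\nu$. By induction $\nu$ belongs to the
$\cW$-invariant convex set $\conv(\cW\lambda)$, and hence so does $\mu$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\g$ be a locally affine Lie algebra and $\lambda$ an integral weight with
$\lambda(\z(\g_c))\neq\{0\}$.
\begin{itemize}
\item[\rm(a)] The module $L(\lambda)$ is integrable.
\item[\rm(b)] $\cP_\lambda=\conv(\cW\lambda)\cap(\lambda+\cQ)$.
\item[\rm(c)] An integral weight $\mu$ satisfies $L(\mu)\cong L(\lambda)$ if and only
if $\mu\in\cW\lambda$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $\mu\in\cP_\lambda$ and $\alpha\in\Delta_i$. By \eqref{eq:q},
$q(\mu+k\alpha)>0$ if $|k|$ is large, and then $\mu+k\alpha\notin\cP_\lambda$ by
Proposition~\ref{prop:upper}. Hence $e_\alpha$ and $f_\alpha$ are locally nilpotent.
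In particular, $\cP_\lambda$ is $\cW$-invariant and contains $\cW\lambda$.

(b) One inclusion is Proposition~\ref{prop:upper}. For the other, let
$\mu_0\in\lambda+\cQ$ be a convex combination of weights
$\nu_1,\dots,\nu_m\in\cW\lambda$. Choose non-zero vectors
$a_jv\in L(\lambda)_{\nu_j}$ with $a_j\in\cU(\g)$, and a finite set
$F\subseteq\Delta_i$ with $\lambda-\mu_0\in\Span_\Z F$. Apply
Proposition~\ref{prop:euclid} to the $a_j$ and the $e_\gamma$, $\gamma\in F$. For the
resulting system $\Pi$ we have $\nu_j\in\cP(N_\Pi)$ and $F\subseteq\Z\Pi$, so that
$\mu_0$ lies in
\[ C:=\conv(\cP(N_\Pi))\cap(\lambda+\Z\Pi). \]
By (a) and (S1), this set is invariant under the reflections $r_\alpha$,
$\alpha\in\Pi$. As $\Pi$ is linearly independent, it is contained in
$\lambda-\N_0\Pi$. We show that $C\subseteq\cP_\lambda$.

Otherwise choose $\mu\in C\setminus\cP_\lambda$ of minimal depth. For $\alpha\in\Pi$
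we also have $r_\alpha\mu\in C\setminus\cP_\lambda$, and therefore
$(\mu,\alpha)\geq0$. The set $\cP_\lambda\cap(\mu+\N_0\Pi)$ contains $\lambda$. We
choose an element $\nu$ of this set for which
$\beta:=\nu-\mu=\sum_{\alpha\in\Pi}k_\alpha\alpha$ has minimal height. If
$k_\alpha>0$, then $\nu-\alpha\notin\cP_\lambda$, so that $(\nu,\alpha)\leq0$ by
(S2). Thus
\[ (\nu,\beta)\leq0\leq(\mu,\beta)\quad\text{and}\quad
0\leq(\beta,\beta)=(\nu,\beta)-(\mu,\beta). \]
All these numbers must vanish. Hence $\beta\in V^0$ and
$(\lambda,\beta)=(\mu,\beta)=0$. Now \eqref{eq:trans} gives $\beta=0$, which
contradicts $\mu\notin\cP_\lambda$.

(c) Let $\mu\in\cW\lambda$, and let $\alpha\in\Delta$ satisfy $(\mu,\alpha)\geq0$. In
$q(\mu+\alpha)=2(\mu,\alpha)+(\alpha,\alpha)$ both terms are non-negative. If the
second one vanishes, then $(\mu,\alpha)=(\lambda,\alpha)\neq0$. So $q(\mu+\alpha)>0$
and $\mu+\alpha\notin\cP_\lambda$. This shows that $\p_\mu$ acts on the non-zero space
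$L(\lambda)_\mu$ by the character $\mu$, whence $L(\lambda)\cong L(\mu)$.

Conversely, let $L(\mu)\cong L(\lambda)$. Then $\mu\in\cP_\lambda$ is a convex
combination $\sum_jt_j\nu_j$ with $t_j>0$ and $\nu_j\in\cW\lambda\subseteq\cP_\mu$.
From $\sum_jt_j(\mu,\mu-\nu_j)=0$ and \eqref{eq:top}, applied to $L(\mu)$, we obtain
$\nu_j=\mu$ for all $j$.
\end{proof}

\subsection*{Unitarity}

Now let $\K=\C$.

\begin{definition}
A {\it unitary involution} of $\g$ is an antilinear involutive antiautomorphism
$\sigma\colon x\mapsto x^*$ with
\[ \sigma(\h)=\h,\qquad\sigma(\g_\alpha)=\g_{-\alpha},\qquad
\kappa(x^*,y^*)=\overline{\kappa(x,y)}, \]
for which the hermitian form $\kappa(x,y^*)$ is positive semidefinite on $\g_c$. The
associated {\it unitary real form} is $\fk:=\{x\in\g:x^*=-x\}$. We extend $\sigma$ to
an antilinear antiautomorphism of $\cU(\g)$. The condition $\lambda=\lambda^*$ means that
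$\lambda(h^*)=\overline{\lambda(h)}$ for $h\in\h$.
\end{definition}

Fix a unitary involution. The root spaces lie in $\g_c$ and are mutually orthogonal
for the form $\kappa(x,y^*)$. On each of them this form is non-degenerate, hence
positive definite. For an adapted simple system $\Pi$ we may therefore choose a basis
$(x_j)$ of $\n$, consisting of root vectors, with $\kappa(x_i,x_j^*)=\delta_{ij}$.
Then $(x_j^*)$ is a basis of $\n^-$. Each element of $N_\Pi$ is annihilated by all but
finitely many $x_j$, so that
\[ T:=\sum_jx_j^*x_j \]
is a well-defined operator on $N_\Pi$.

\begin{lemma}\label{lem:casimir}
For $\mu=\lambda-\sum_{\alpha\in\Pi}k_\alpha\alpha$, the operator $T$ acts on
$(N_\Pi)_\mu$ as the scalar
\[ t(\mu):=\frac12\Big(\sum_{\alpha\in\Pi}k_\alpha(\alpha,\alpha)-q(\mu)\Big). \]
This number is positive for each $\mu\in\cP(N_\Pi)\setminus\{\lambda\}$.
\end{lemma}

\begin{proof}
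Fix $\alpha\in\Pi$, let $x_l$ be the basis vector in $\g_\alpha$, and put $f:=x_l^*$.
This is a non-zero multiple of $f_\alpha$, and $[x_l,f]=\alpha^\sharp$ by
\eqref{eq:bracket}. For $j\neq l$ we have $[x_j,f]\in\n$ by \eqref{eq:triang}, and
$[x_i^*,f]\in\n^-$ for all $i$. By the invariance of $\kappa$,
\[ c_{ij}:=\kappa([x_j,f],x_i^*)=-\kappa(x_j,[x_i^*,f]). \]
Expanding in the two bases, we find
\[ [x_j,f]=\delta_{jl}\,\alpha^\sharp+\sum_ic_{ij}x_i
\quad\text{and}\quad[x_i^*,f]=-\sum_jc_{ij}x_j^*. \]
The terms involving $c_{ij}$ thus cancel in
\[ Tf-fT=\sum_jx_j^*[x_j,f]+\sum_i[x_i^*,f]\,x_i=f\alpha^\sharp, \]
where all sums are finite on any given vector. So, if $T$ acts on $(N_\Pi)_\mu$ as
$t(\mu)$, then it acts on $f(N_\Pi)_\mu$ as $t(\mu)+(\mu,\alpha)$, which equals
$t(\mu-\alpha)$ by \eqref{eq:q}. Since $Tv=0$ and $t(\lambda)=0$, the first assertion
follows from \eqref{eq:gen} by induction on the depth. The second one follows from
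$q(\mu)\leq0$ (Proposition~\ref{prop:upper}).
\end{proof}

\begin{theorem}\label{thm:unitary}
Let $\g$ be a complex locally affine Lie algebra with a unitary involution, and let
$\lambda=\lambda^*$ be an integral weight with
$\lambda(\z(\g_c))\neq\{0\}$.\footnote{In \cite[Thm.~4.11]{Ne10} this hypothesis
refers simply to the center. It is the center of the core, as in
\cite[Thm.~4.10]{Ne10}, on which the proof given there rests.}
Then there is a positive definite $\fk$-invariant hermitian form on $L(\lambda)$.
\end{theorem}

\begin{proof}
We begin with the usual construction of the contravariant form. For $a\in\cU(\g)$, let
$\omega(a)v$ be the component of $av$ in $L(\lambda)_\lambda$. We have
\[ \cU(\g)=\cU(\g^0)+\big(\g^-\cU(\g)+\cU(\g)\g^+\big), \]
and both summands are $\sigma$-invariant. The functional $\omega$ vanishes on the second
one by \eqref{eq:top}, and on the first one it is the algebra homomorphism extending
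$\lambda$. Since $\lambda=\lambda^*$, it follows that
$\omega(a^*)=\overline{\omega(a)}$. Therefore
\[ \langle av,bv\rangle:=\omega(b^*a) \]
is a well-defined hermitian form on $L(\lambda)$. It satisfies
$\langle xu,u'\rangle=\langle u,x^*u'\rangle$ for $x\in\g$, so it is $\fk$-invariant.
Different weight spaces are orthogonal, because $\sigma$ changes the sign of the
$\h$-weights of $\cU(\g)$ and $\omega$ vanishes on elements of non-zero weight. As
$\langle v,v\rangle=1$, the radical is a proper submodule, hence zero. It remains to show
that $\langle u,u\rangle\geq0$ for each weight vector $u$, since a non-degenerate
positive semidefinite form is positive definite.

By Proposition~\ref{prop:euclid}, $u$ lies in $(N_\Pi)_\mu$ for some $\Pi$ and $\mu$. We
keep $\Pi$ fixed and use induction on the depth of $\mu$. The case $\mu=\lambda$ is
clear. For $\mu\neq\lambda$, the $x_ju$ are weight vectors in $N_\Pi$ of smaller depth,
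so that Lemma~\ref{lem:casimir} yields
\[ t(\mu)\langle u,u\rangle=\langle Tu,u\rangle=\sum_j\langle x_ju,x_ju\rangle\geq0. \]
As $t(\mu)>0$ whenever $u\neq0$, this completes the proof.
\end{proof}

\begin{remark}
Condition (LA4) and the hypothesis on the center entered only through
\eqref{eq:trans}. Both theorems therefore hold whenever (LA1)--(LA3) and
\eqref{eq:trans} are satisfied. For $V^0=\{0\}$, condition \eqref{eq:trans} is empty, so
the same proof covers every integral weight in the locally finite case with connected
root system (cf.\ \cite{Ne98}).
\end{remark}

\end{document}
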